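\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A (= Proposition \ref{P:algebraic} + Theorem \ref{T:gms})}
\newtheorem*{theoremB}{Theorem B (= Lemma \ref{L:weights} + Theorem \ref{T:strata})}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
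\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}

\title{A Local Quotient Presentation for Quasimaps on the Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At each wall for $\epsilon$-stable quasimaps to projective space, Stephens introduced a stack of semistable quasimaps. She proved that it has a proper good moduli space, and two $\Theta$-stratifications whose semistable loci are the moduli stacks of the adjacent chambers. We give a short direct proof. \'Etale locally over the moduli stack of the lower chamber, the stack on the wall is the quotient of an explicit affine scheme by a torus, and both results can be read off from the equations. This also identifies the good moduli space as the coarse moduli space of the lower chamber.
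\end{abstract}

{\small\tableofcontents}

\section{Introduction}

To count curves in $\bP^N$, one first compactifies the space of maps from smooth curves. When some of the degree of a family of maps concentrates at a point, the limit can record it either as a rational tail or as a basepoint. The theory of $\epsilon$-stable quasimaps \cite{Tod11,CKM14} makes this choice according to a parameter $\epsilon>0$. Large $\epsilon$ gives stable maps, and small $\epsilon$ gives the stable quotients of \cite{MOP11}. The choice changes at the walls $\epsilon_0=1/m$. The moduli stack $\fQ^-$ just below such a wall allows basepoints of length $m$, while the moduli stack $\fQ^+$ just above it allows rational tails of degree $m$.

Stephens \cite{Ste26} introduced the stack $\fQ$ of $\epsilon_0$-semistable quasimaps, which allows both, and showed that it has a proper good moduli space. Her proof applies the existence theorem of \cite{AHH23}. It verifies $S$-completeness and $\Theta$-reductivity, by formal gluing and an analysis of the possible special fibres, and then checks the valuative criterion for properness.

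\paragraph{A local perspective on the wall.} We describe $\fQ$ by equations instead. Collapsing the tails of degree $m$ gives a morphism $c:\fQ\to\fQ^-$, and we compute its fibres in families.

Near a basepoint of length $m$, Weierstrass division attaches to a family of quasimaps a tuple $G$ of polynomials in a local coordinate $x$. The first polynomial is monic of degree $m$, and we translate $x$ so that its roots sum to zero. Such tuples form an affine space $V$. A tail at this point has an affine coordinate $y$ with $x=ty$, where $t$ is the smoothing parameter of the node. The quasimap on the tail is described by another tuple $F\in V$, and
\[
G(x)=t^mF(x/t).
\]
Once the roots are centred, the only freedom left in $y$ is scaling. Thus $c$ is locally a base change of a product of copies of one map, $[(\bA^1\times V)/\bG_m]\to V$, $(t,F)\mapsto G$. This is Theorem \ref{T:local}. The invariant functions of $(t,F)$ are exactly the polynomials in the coefficients of $G$, which explains why a good moduli space exists.

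\paragraph{Main results.} We obtain both main theorems of \cite{Ste26}, in the same generality. The identification of the good moduli space in Theorem A is an addition to the statement given there.

\begin{theoremA}
The stack $\fQ$ is algebraic and of finite type, its diagonal is affine, and $\fQ^+$ and $\fQ^-$ are open in it. The coarse moduli space of $\fQ^-$, which is proper, is a good moduli space for $\fQ$.
\end{theoremA}

\begin{theoremB}
Let $\ell_1,\ell_2\in H^2(\fQ,\bQ)$ and $b\in H^4(\fQ,\bQ)$ be Stephens' classes, recalled in Definition \ref{D:classes}. Then $b$ is a norm on graded points, and each numerical invariant $\nu_i=\ell_i/\sqrt b$ defines a $\Theta$-stratification of $\fQ$. The semistable locus is $\fQ^-$ for $\nu_1$ and $\fQ^+$ for $\nu_2$.
\end{theoremB}

The substantial inputs are the properness of $\fQ^-$ and Hassett's results on linear series on nodal curves, both of which are also used in \cite{Ste26}, together with the Keel--Mori theorem. We check no valuative criterion, and we use neither \cite{AHH23} nor an existence theorem for $\Theta$-stratifications. No result of \cite{Ste26} is assumed.

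\paragraph{Plan of the paper.} Section \ref{S:prelim} fixes terminology. Section \ref{S:stack} recalls the definition of $\fQ$ and constructs $c$. Section \ref{S:gms} proves the local presentation and Theorem A. Section \ref{S:theta} deduces Theorem B.

\paragraph{Related work.} Contraction morphisms such as $\fQ^+\to\fQ^-$ appear in \cite{PR03,MM07,MOP11,Tod11}. The extension to $\fQ$ is due to Stephens. She also has the idea of recovering a semistable family from its contraction by blowing up and rescaling the sections, which she carries out over the test surfaces of the filling conditions \cite[Section 4]{Ste26}. Our family in Section \ref{S:proof} is a universal version of that construction. The weight computation and the destabilizing filtrations in Section \ref{S:theta} follow \cite[Section 6]{Ste26}.

In genus zero, Musta\c{t}\u{a} and Musta\c{t}\u{a} \cite{MM07} describe the maps between consecutive moduli spaces as weighted blow-ups. Our model $[(\bA^1\times V)/\bG_m]\to V$ is an extended weighted blow-up in the sense of Di Lorenzo and Inchiostro \cite{DI24}. They show that this operation preserves good moduli spaces, and give a modular example for points on $\bP^1$. Local quotient presentations were used to construct good moduli spaces on walls of the Hassett--Keel program in \cite{AFS17}. Zhou \cite{Zho22} crosses quasimap walls for general targets by means of a master space. Hattori and Maeda \cite{HM26} construct reduction morphisms for weighted stable quasimaps, and good moduli spaces in the genus zero log Fano and Calabi--Yau ranges.

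\paragraph{Conventions and Notation.} The ground field is $\bC$, algebraic stacks are locally of finite type, and base schemes are locally noetherian. An \emph{Artin ring} is a finite-dimensional local $\bC$-algebra. We fix $g,n,d,N\geq0$ and $m\ge1$. As in \cite{Ste26}, we assume that $(g,n)\notin\{(0,0),(0,1)\}$.

\section{Preliminaries on Quasimaps}\label{S:prelim}

\begin{defn}
A \textbf{prestable quasimap} $(C,L,s)$ to $\bP^N$ consists of a connected projective nodal curve $C$ of genus $g$ with $n$ distinct smooth markings, a line bundle $L$ of degree $d$, and sections $s=(s_0,\dots,s_N)$ of $L$. The common zeros of the $s_j$, called \textbf{basepoints}, must be finitely many smooth unmarked points. The \textbf{length} of a basepoint $p$ is $\min_j\ord_p s_j$.

Write $\omega_{\log}$ for the dualizing sheaf twisted by the markings. The quasimap is \textbf{$\epsilon$-stable} if $\omega_{\log}\otimes L^{\epsilon}$ is ample and all lengths are at most $1/\epsilon$.
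\end{defn}

A family of quasimaps is a flat family of marked nodal curves with a line bundle and sections, the conditions being imposed on geometric fibres. The $s_j$ generate $L$ on a schematically dense open subset. Hence an isomorphism of families is determined by the underlying isomorphism of curves.

\begin{thm}[{\cite[Section 2.4.1]{CCK15}, \cite[Theorem 7.1.6]{CKM14}}]\label{T:CKM}
Prestable quasimaps form an algebraic stack locally of finite type. For each rational $\epsilon>0$, the $\epsilon$-stable quasimaps form a proper Deligne--Mumford stack.
\end{thm}

\begin{notn}
Put $\epsilon_0=1/m$, and choose rational numbers $\epsilon_-\in(\frac1{m+1},\frac1m]$ and $\epsilon_+\in(\frac1m,\frac1{m-1}]$. Let $\fQ^\pm$ be the stack of $\epsilon_\pm$-stable quasimaps. A \textbf{rational tail} is an unmarked smooth rational component containing exactly one node. It is an \textbf{$m$-tail} if $L$ has degree $m$ on it.
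\end{notn}

By our assumption on $(g,n)$, the rational tails are pairwise disjoint and do not exhaust the curve. They are the only components on which $\omega_{\log}$ has negative degree, and that degree is $-1$. The bundle $L$ has non-negative degree on every component.

\section{The Moduli Stack on the Wall}\label{S:stack}

\subsection{Semistable Quasimaps}

\begin{defn}[{\cite[Section 3.1]{Ste26}}]
A prestable quasimap is \textbf{$\epsilon_0$-semistable}, or simply semistable, if $\omega_{\log}\otimes L^{\epsilon_0+\delta}$ is ample for $0<\delta\ll1$ and all lengths are at most $m$. We write $\fQ$ for the stack of semistable quasimaps.
\end{defn}

Taking degrees on components shows that the first condition is equivalent to the ampleness of $\omega_{\log}\otimes L^{\epsilon_+}$. It is also equivalent to asking that
\[
\cA:=\omega_{\log}^{m}\otimes L
\]
have positive degree on every component other than the $m$-tails, where its degree is zero. The stack $\fQ^-$ consists of the semistable quasimaps without $m$-tails, and $\fQ^+$ consists of those without basepoints of length $m$.

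\begin{prop}\label{P:algebraic}
The stack $\fQ$ is algebraic and locally of finite type, and $\fQ^\pm\subset\fQ$ are open.
\end{prop}
\begin{proof}
Ampleness is an open condition. In a family, the basepoints of length at least a given number form a closed subset of the total space, so an upper bound on lengths is open as well. Thus all three stacks are open in the stack of prestable quasimaps.
\end{proof}

\subsection{Contracting Rational Tails}

\begin{defn}
A morphism $f:\tC\to C$ of families of marked nodal curves over $B$ is a \textbf{tail contraction} if, on each geometric fibre, it collapses some rational tails and maps the union of the other components isomorphically onto the fibre of $C$.
\end{defn}

The next lemma is standard; compare \cite[Section 1]{Knu83}.

\begin{lem}\label{L:descent}
Let $f$ be a tail contraction, and let $M$ be a line bundle on $\tC$ of degree zero on all collapsed tails. Then $R^1f_*M=0$, and $f_*M$ is a line bundle whose formation commutes with base change on $B$. The maps $f^*f_*M\to M$ and $\cO_C\to f_*\cO_{\tC}$ are isomorphisms.
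\end{lem}
\begin{proof}
Over an algebraically closed field this holds because $M$ is trivial on each collapsed $\bP^1$. In general, $Rf_*M$ is computed locally by a bounded \v{C}ech complex of $B$-flat modules. It has no cohomology in degrees above $1$, since the fibres of $f$ have dimension at most $1$. So the coherent sheaf $R^1f_*M$ commutes with base change, and vanishes by Nakayama's lemma. The complex is then exact in positive degrees, so $f_*M$ is $B$-flat and commutes with base change. The remaining claims can now be checked on fibres.
\end{proof}

In particular, $f$ is an isomorphism away from the collapsed tails. Put $\omega_f=\omega_{\tC/B}\otimes f^*\omega_{C/B}^{-1}$. Pullback of differentials defines a section
\[
e\in H^0(\tC,\omega_f).
\]
Over the smooth locus of $C$ it is the map $f^*\Omega_{C/B}\to\Omega_{\tC/B}\to\omega_{\tC/B}$, and near the nodes of $C$ the morphism $f$ is an isomorphism. On a geometric fibre, $\omega_f$ has degree $-1$ on each collapsed tail. On the rest of the fibre, $e$ is the inclusion $\omega_C\to\omega_C(\sum p)$, where $p$ runs over the attaching points. So there it has a simple zero at each $p$ and no other zeros.

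\begin{prop}\label{P:contraction}
Let $(\tC,\tL,\ts)$ be a semistable family over $B$. Up to unique isomorphism, there is a unique tail contraction $f:\tC\to C$ collapsing exactly the $m$-tails. The formulas
\[
L=f_*(\tL\otimes\omega_f^{m}),\qquad s_j=e^m\ts_j
\]
define an $\epsilon_-$-stable family $(C,L,s)$, and hence a morphism $c:\fQ\to\fQ^-$.
\end{prop}
\begin{proof}
We construct $C$ as in \cite[Theorem 3.6]{Has03}. Let $\pi:\tC\to B$ be the projection and let $\tA=\omega_{\log}^m\otimes\tL$. On a geometric fibre, $\tA$ is nef of positive degree. It has the form $\omega^m(D)$ with $D$ effective and supported in the smooth locus, as one sees from a general linear combination of the $\ts_j$. By \cite[Proposition 3.3]{Has03}, the third and higher powers of such a bundle are globally generated and have no $H^1$. So the algebra $\bigoplus_{k\geq0}\pi_*\tA^{3k}$ is flat and commutes with base change. Since $\tA^3$ is relatively globally generated, this algebra is finitely generated and there is a morphism
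\[
f:\tC\longrightarrow C:=\Proj_B\bigoplus_{k\ge0}\pi_*\tA^{3k}.
\]
On a geometric fibre, $\tA$ is the pullback of an ample bundle on the curve obtained by collapsing the $m$-tails, so that curve is the fibre of $C$. This proves existence. Under any other such contraction, $\tA$ descends to a relatively ample bundle by Lemma \ref{L:descent}, so the target is the same $\Proj$.

The bundle $\tL\otimes\omega_f^m$ has total degree $d$, and degree zero on the $m$-tails. By Lemma \ref{L:descent}, $L$ is a line bundle with $f^*L=\tL\otimes\omega_f^m$, compatibly with base change. We have $f^*\cA=\tA$, so $\cA$ is relatively ample. A node is not a basepoint of $\ts$, so each attaching point becomes a basepoint of $s$ of length exactly $m$. The lengths at all other points of $C$ are unchanged. Hence $(C,L,s)$ is $\epsilon_-$-stable.
\end{proof}

\begin{ex}\label{E:chart}
Let $x:U\to\bA^1_B$ be \'etale, let $t\in\cO(B)$, and consider
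\[
f:X=\{xv=tu\}\subset U\times\bP^1\longrightarrow U,
\]
where $[u:v]$ are the coordinates on $\bP^1$. With $y=u/v$ and $z=v/u$, the two charts of $X$ are $\{x=ty\}$ and $\{xz=t\}$. So $X$ is flat over $B$ with nodal fibres. The map $f$ is an isomorphism except over $\{x=t=0\}$, where it collapses a $\bP^1$ attached at $[1:0]$.

On the two charts, $\omega_{X/B}$ is generated by $dy$ and by $\eta=dx/x=-dz/z$. We have $dy=y\eta$ and $dx=t\,dy=x\eta$. Trivialize $\omega_{U/B}$ by $dx$. Then $dy\mapsto 1/v$ and $\eta\mapsto 1/u$ define an isomorphism $\omega_f\cong\cO(-1)$, under which $eu=x$ and $ev=t$. Therefore
\begin{equation}\label{E:substitute}
e^m\cdot P(u,v)=P(x,t)
\end{equation}
for every form $P$ of degree $m$ with coefficients in $\cO(U)$. In these coordinates, the contraction is the substitution $(u,v)\mapsto(x,t)$.
\end{ex}

\section{The Good Moduli Space}\label{S:gms}

Let $V$ be the affine space of tuples $F=(F_0,\dots,F_N)$ of forms of degree $m$ in $u,v$ such that
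\[
F_0\equiv u^m \pmod{v^2},\qquad F_j\equiv0\pmod v\quad(j\geq1).
\]
Its origin is $o=(u^m,0,\dots,0)$. For a scalar $t$, put $(t*F)(u,v)=F(u,tv)$. Let $\bG_m$ act on $\bA^1\times V$ by
\[
\lambda\cdot(t,F)=(\lambda t,\ \lambda^{-1}*F).
\]
The map $\mu:\bA^1\times V\to V$ given by $\mu(t,F)=t*F$ is invariant.

\begin{thm}\label{T:local}
The stack $\fQ^-$ has an \'etale cover by affine schemes $S$, each of which fits into a cartesian square
\[
\begin{tikzcd}[column sep=huge]
\fQ_S:=\fQ\times_{\fQ^-}S \arrow[r]\arrow[d] & {[(\bA^1\times V)/\bG_m]^r}\arrow[d,"\mu^r"]\\
S\arrow[r,"{(G^1,\dots,G^r)}"] & V^r
\end{tikzcd}
\]
for some $r\geq0$. In other words, $\fQ_S\cong[W/T]$ over $S$, where $T=\bG_m^r$ and
\[
W=\{\,t_i*F^i=G^i\ \text{ for } 1\le i\le r\,\}\subset S\times(\bA^1\times V)^r.
\]
\end{thm}

We first deduce Theorem A. Recall that a quasi-compact and quasi-separated morphism from a stack to an algebraic space is a \textbf{good moduli space} if its pushforward is exact on quasi-coherent sheaves and preserves the structure sheaf \cite{Alp13}. By Theorem \ref{T:CKM} and \cite{KM97}, $\fQ^-$ has a proper coarse moduli space $Q^-$. As the characteristic is zero, $\fQ^-\to Q^-$ is a good moduli space \cite[Lemma 2.3.4]{AV02}.

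\begin{thm}\label{T:gms}
The stack $\fQ$ is of finite type with affine diagonal, and the composite $\fQ\xrightarrow{c}\fQ^-\to Q^-$ is a good moduli space.
\end{thm}
\begin{proof}
The coordinates $\xi_k$ on $V$ are the free coefficients of the $F_j$. If $\xi_k$ is a coefficient of $u^{m-w_k}v^{w_k}$, then $\mu^*\xi_k=t^{w_k}\xi_k$. A monomial $t^l\prod\xi_k^{l_k}$ is invariant exactly when $l=\sum w_kl_k$, that is, when it equals $\mu^*\prod\xi_k^{l_k}$. So $\mu^*$ identifies $\cO(V)$ with the weight zero part of $\cO(\bA^1\times V)$. Weight decompositions commute with base change, and therefore $\cO(W)^T=\cO(S)$.

Since $W$ is affine of finite type and $T$ is a torus, the morphism $[W/T]\to S$ is of finite type, has affine diagonal, and has exact pushforward. We have just seen that this pushforward preserves the structure sheaf. These four properties are \'etale local on the target, so they hold for $c$ by Theorem \ref{T:local}. The stack $\fQ^-$ is of finite type with finite diagonal, and $\fQ^-\to Q^-$ is a good moduli space. The theorem follows by composition.
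\end{proof}

The rest of this section proves Theorem \ref{T:local}. We need one normal form for basepoints and one for tails.

\subsection{A Normal Form near a Basepoint}

\begin{lem}\label{L:length}
Let $y$ be an \'etale coordinate on a smooth curve over an algebraically closed field $K\supset\bC$. Let $F\in V(K)$, and let $h_0=0,h_1,\dots,h_N$ be regular functions. The functions $F_j(y,1)+h_jF_0(y,1)$ all vanish to order at least $m$ at a point $p$ if and only if $y(p)=0$ and $F=o$.
\end{lem}
\begin{proof}
If they do, then $y(p)$ is an $m$-fold root of $F_0(y,1)$. The roots sum to zero, so $y(p)=0$ and $F_0=u^m$. For $j\geq1$, the polynomial $F_j(y,1)$ is then divisible by $y^m$ and has degree less than $m$, so it is zero. The converse is clear.
\end{proof}

\begin{lem}[Weierstrass division]\label{L:division}
Let $(C,L,s)$ be a family of quasimaps over a henselian local ring $(R,\fm)$ with residue field $\bC$. Let $p$ be a smooth point of the closed fibre, at which the restriction of $s_0$ vanishes to order exactly $m$. Let $x\in O:=\cO_{C,p}$ restrict to a uniformizer on that fibre. Then there are a trivialization of $L$ over $O$, polynomials $P_j$ over $R$, and elements $h_j\in O$ such that
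\[
s_j=P_j(x)+h_jP_0(x),
\]
where $h_0=0$, $P_0$ is monic of degree $m$, and $\deg P_j<m$ for $j\ge1$. These data are unique, and $P_0\equiv x^m$ modulo $\fm$.
\end{lem}
\begin{proof}
At $p$, the zero scheme of $s_0$ is a relative Cartier divisor, hence flat and quasi-finite over $R$. As $R$ is henselian, $O/(s_0)$ is finite over $R$, so it is free with basis $1,x,\dots,x^{m-1}$. Thus there is a unique monic $P_0$ of degree $m$ with $P_0(x)\in(s_0)$, and $P_0\equiv x^m$ modulo $\fm$. The ratio $P_0(x)/s_0$ is invertible, because it is so on the closed fibre. Hence $s_0=P_0(x)$ in a unique trivialization. Expanding $s_j$ in the basis determines $P_j$, and then $h_j$ is determined because $s_0$ is a nonzerodivisor.
\end{proof}

\begin{lem}\label{L:neighbourhood}
Take a $\bC$-point of $\fQ^-$ whose basepoints of length $m$ are $p_1,\dots,p_r$. After a linear change of coordinates on $\bP^N$, it has an affine \'etale neighbourhood $S$, with family $(C,L,s)$, on which the following data exist: open sets $U_i\ni p_i$ in the smooth unmarked locus of $C$, \'etale maps $x_i:U_i\to\bA^1_S$, and tuples $G^i\in V(S)$, such that
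\begin{enumerate}
\item[(a)] $\sigma_i=\{x_i=0\}$ is a section of $C\to S$, disjoint from $U_k$ for $k\ne i$;
\item[(b)] in a trivialization of $L|_{U_i}$ we have $s_j=G^i_j(x_i,1)+h^i_jG^i_0(x_i,1)$, with $h_j^i\in\cO(U_i)$ and $h^i_0=0$;
\item[(c)] every basepoint of length $m$ in a geometric fibre lies on some $\sigma_i$.
\end{enumerate}
\end{lem}
\begin{proof}
In general coordinates on $\bP^N$, the section $s_0$ vanishes to order exactly $m$ at every $p_i$. Work first over the henselian local ring $(R,\fm)$ of an \'etale chart at the given point. Apply Lemma \ref{L:division} at $p_i$, and translate the coordinate $x_i$ by an element of $\fm$ to remove the term of degree $m-1$ from $P_0$. Homogenizing the $P_j$ to degree $m$ gives $G^i\in V(R)$. As in the proof of that lemma, $\cO_{C,p_i}/(x_i)=R$, so $x_i$ cuts out a section near $p_i$. These sections are disjoint because $R$ is local. Thus (a) and (b) hold for small enough $U_i$, and they spread out to an affine \'etale neighbourhood $S$.

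The basepoints of length $m$ outside $\bigcup U_i$ form a closed subset of $C$ which misses the given fibre. Shrink $S$ to make it empty. Then (c) follows from (b) and Lemma \ref{L:length}.
\end{proof}

\subsection{A Normal Form for a Rational Tail}

Let $C$ be a family of marked nodal curves over an Artin ring $(R,\fm)$, and let $p$ be a smooth closed point. Let $x\in O:=\cO_{C,p}$ restrict to a uniformizer on the closed fibre. For $a\in\fm$, the element $x-a$ is a nonzerodivisor and $O=R\oplus(x-a)O$. For $a,t\in\fm$, put
\[
X_{a,t}=\{(x-a)v=tu\}\subset\bP^1_O.
\]
Its ideal sheaf is $\cO(-1)$, so its ring of global functions is $O$. Its chart $\{v\neq0\}$ is $\Spec O[y]/(x-a-ty)$. This equals $\Spec R[y]=\bA^1_R$, because $x$ is nilpotent on it and $O/(x^k)=R[x]/(x^k)$ for all $k$. For $\gamma\in R$ and $\lambda\in R^\times$ there is an isomorphism
\begin{equation}\label{E:affine}
X_{a,t}\longrightarrow X_{a-\gamma t,\ \lambda t},\qquad [u:v]\longmapsto[u+\gamma v:\lambda v].
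\end{equation}

\begin{lem}\label{L:tail}
\leavevmode
\begin{enumerate}
\item[(1)] If a tail contraction $\tC\to C$ collapses a tail $E$ to $p$, then $X=\tC\times_C\Spec O$ is isomorphic over $O$ to some $X_{a,t}$.
\item[(2)] Every isomorphism $X_{a,t}\to X_{a',t'}$ over $O$ is of the form \eqref{E:affine} for a unique pair $(\gamma,\lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{L:descent}, $H^0(X,\cO_X)=O$ and $H^1(X,\cO_X)=0$. Choose an $R$-point $\tau$ of $X$ through a point of $E$ other than the node, and put $a=\tau^*x\in\fm$. Let $u$ be the canonical section of $\cO_X(\tau)$. Since $H^1(X,\cO_X)=0$, this bundle has a section $v$ which generates it along $\tau$. The section $(x-a)v$ vanishes on $\tau$, so it equals $hu$ for some $h\in O$. Write $h=t+(x-a)h'$ with $t\in R$, and replace $v$ by $v-h'u$. Then $(x-a)v=tu$, and restriction to $E$ shows that $t\in\fm$.

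We obtain a morphism $[u:v]:X\to X_{a,t}$ over $O$. Modulo $\fm$, it maps $E$ with degree one onto $\{x=0\}$, and maps the other component isomorphically onto $\{v=0\}$. So it is an isomorphism of nodal curves modulo $\fm$. Both schemes are flat over $R$, so it is an isomorphism.

(2) An isomorphism $\varphi$ sends the $R$-point $\tau=\{u=0\}$ into the chart $\bA^1_R$ of the target. After composing with a translation as in \eqref{E:affine}, we may assume that it sends $\tau$ to $\{u=0\}$. Then $a'=a$, and we may identify $\varphi^*\cO(1)=\cO(\tau)=\cO(1)$ so that $\varphi^*u=u$. Both $v$ and $\varphi^*v$ generate this bundle along $\tau$, so $\varphi^*v=\lambda v+hu$ with $\lambda\in R^\times$ and $h\in O$. Multiplying by $x-a$ gives $t'=\lambda t+(x-a)h$. Hence $t'=\lambda t$ and $h=0$, as required. The pair $(\gamma,\lambda)$ is determined by the induced map $y\mapsto(y+\gamma)/\lambda$ of $\bA^1_R$.
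\end{proof}

\subsection{Proof of the Local Presentation}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
Take $S$ and $G^1,\dots,G^r$ as in Lemma \ref{L:neighbourhood}, and define $W$ as in the theorem.

\medskip\noindent\textbf{Step 1: a morphism $\Phi:[W/T]\to\fQ_S$.}
In the curve $C\times_SW$, replace each $U_i\times_SW$ by
\[
X_i=\{x_iv=t_iu\}\subset (U_i\times_SW)\times\bP^1 .
\]
This changes nothing away from the $\sigma_i$. By Example \ref{E:chart}, it gives a tail contraction $f:\tC\to C\times_SW$, with a tail over $\sigma_i$ exactly where $t_i=0$. Put $\tL=f^*L\otimes\omega_f^{-m}$, so that $\tL|_{X_i}=\cO(m)$. Define
\begin{equation}\label{E:family}
\ts_j=F^i_j(u,v)+h^i_jF^i_0(u,v)\quad\text{on }X_i.
\end{equation}
Since $F^i_j(x_i,t_i)=G^i_j(x_i,1)$, formula \eqref{E:substitute} gives $e^m\ts_j=f^*s_j$ on $X_i$. Away from the $\sigma_i$ the section $e$ is invertible, and we extend $\ts_j$ there as $e^{-m}f^*s_j$.

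Each new tail has degree $m$, and $\ts_0$ does not vanish at its node $[1:0]$. So the basepoints on it have length at most $m$. Off these tails, the basepoints are those of $s$. The bundle $\tA=f^*\cA$ has positive degree on all other components. Hence $(\tC,\tL,\ts)$ is semistable, its $m$-tails are exactly the new tails, and its contraction is $(C,L,s)$.

The action of $T$ on $W$ lifts to this family, by $(u,v)\mapsto(u,\lambda_iv)$ on $X_i$. Indeed, this preserves the equation of $X_i$, the isomorphism $\omega_f\cong\cO(-1)$, and the sections \eqref{E:family}. We obtain a morphism $\Phi:[W/T]\to\fQ_S$ over $S$.

\medskip\noindent\textbf{Step 2: reduction to one point over an Artin ring.}
It suffices to show that $\Phi$ is an equivalence on $R$-points for every Artin ring $R$. Indeed, a morphism with this property is smooth by the infinitesimal criterion, and it is surjective because its open image contains all $\bC$-points. So it is an isomorphism if it is a monomorphism. The property passes to diagonals. We may therefore apply this remark in turn to the second diagonal of $\Phi$, which is always a monomorphism, then to the diagonal, and then to $\Phi$.

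Fix an Artin ring $(R,\fm)$ and a map $\Spec R\to S$, and pull back all data to $R$. Let $p_i$ now denote the single point of $\sigma_i$. An object of $\fQ_S$ over this map is a semistable family $(\tC,\tL,\ts)$ with a morphism $f:\tC\to C$ exhibiting $(C,L,s)$ as its contraction. Call this a \emph{lift}. Collapsed tails lie over basepoints of length $m$, so by Lemma \ref{L:neighbourhood}(c) a lift is canonically equal to $(C,L,s)$ away from the $p_i$. Thus an isomorphism of lifts is the same as a collection of isomorphisms over the schemes $\Spec\cO_{C,p_i}$, since these spread out and glue with the identity.

As $T$-torsors over $R$ are trivial, the objects and arrows of $[W/T]$ are also specified independently for each $i$. So we fix $i$, drop it from the notation, and restrict all lifts to $O=\cO_{C,p}$. We must prove:
\begin{enumerate}
\item[(i)] every lift is isomorphic to $\Phi(t,F)$ for some $t\in R$ and $F\in V(R)$ with $t*F=G$;
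\item[(ii)] every isomorphism $\Phi(t,F)\to\Phi(t',F')$ comes from a unique $\lambda\in R^\times$ with $\lambda\cdot(t,F)=(t',F')$.
\end{enumerate}
There is one lift with no tail over $p$, and it has no nontrivial automorphisms. It corresponds to the pairs with $t\in R^\times$, which form a single free $R^\times$-orbit. It remains to treat lifts with a tail over $p$, and pairs with $t\in\fm$.

\medskip\noindent\textbf{Step 3: proof of (i).}
If a lift has a tail over $p$, then $p$ is a basepoint of length $m$. By Lemma \ref{L:length}, $G\equiv o$ modulo $\fm$, so $s_0$ vanishes to order exactly $m$ at $p$ on the closed fibre. Now $s_0=e^m\ts_0$, and $e$ has a simple zero on the branch that is not collapsed. Hence $\ts_0$ does not vanish at the node.

By Lemma \ref{L:tail}(1), we may take the curve to be $X_{a,t}$. The zero scheme of $\ts_0$ is then a relative Cartier divisor of degree $m$ in the chart $\bA^1_R$. So it is cut out by a form $F_0(u,v)$ of degree $m$ over $R$ which is monic in $u$. After a translation \eqref{E:affine}, which may change $a$, we have $F_0\equiv u^m$ modulo $v^2$. Identify $(\tL,\ts_0)$ with $(\cO(m),F_0)$.

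The ring $R[y]/(F_0(y,1))$ has basis $1,y,\dots,y^{m-1}$. So for $j\geq1$, the section $\ts_j$ agrees on $\{F_0=0\}$ with a form $F_j$ of degree $m$ over $R$ which is divisible by $v$. Thus $F\in V(R)$ and $\ts_j=F_j+h'_jF_0$, where $h'_0=0$ and $h'_j\in H^0(X_{a,t},\cO)=O$. By \eqref{E:substitute}, applied with the coordinate $x-a$, there is a trivialization of $L$ in which
\[
s_j=F_j(x-a,t)+h'_jF_0(x-a,t).
\]
The uniqueness in Lemma \ref{L:division} now gives $h'_j=h_j$ and $F_j(x-a,t)=G_j(x,1)$. Comparing coefficients of $x^{m-1}$ for $j=0$, we find $ma=0$. Hence $a=0$ and $t*F=G$, and the lift is $\Phi(t,F)$.

\medskip\noindent\textbf{Step 4: proof of (ii).}
By Lemma \ref{L:tail}(2), the isomorphism of curves is $[u:v]\mapsto[u+\gamma v:\lambda v]$ for a unique $(\gamma,\lambda)$, and $t'=\lambda t$. It matches the zero schemes of the sections $\ts_0$. So
\[
F'_0(u+\gamma v,\lambda v)=F_0(u,v),
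\]
both sides being monic in $u$. The coefficient of $u^{m-1}v$ gives $m\gamma=0$, so $\gamma=0$. The isomorphism of line bundles matches $F'_0$ with $F_0$, so it is the one induced by $(u,v)\mapsto(u,\lambda v)$. Matching the other sections \eqref{E:family} gives $F'_j(u,\lambda v)=F_j(u,v)$ for all $j$. Thus $(t',F')=\lambda\cdot(t,F)$, and the isomorphism is the action of $\lambda$.
\end{proof}

\begin{rem}\label{R:dictionary}
At a geometric point of $W$, the $m$-tails correspond bijectively to the indices $i$ with $t_i=0$, by Step 1. The basepoints of length $m$ correspond bijectively to the indices with $F^i=o$. Indeed, they lie over the $\sigma_i$, and Lemma \ref{L:length} applies to $F^i$ on the tail if $t_i=0$, and to $G^i=t_i*F^i$ if $t_i\neq0$.
\end{rem}

\section{\texorpdfstring{$\Theta$}{Theta}-Stratifications on the Wall}\label{S:theta}

We use the terminology of \cite{HL14}, with the signs of \cite{Ste26}. Let $\Theta=[\Spec\bC[\theta]/\bG_m]$ for the scaling action, so that the function $\theta$ has weight $-1$. A \textbf{filtration} of a geometric point $p\in\fQ(K)$ is a map $\phi:\Theta_K\to\fQ$ with an isomorphism $\phi(1)\simeq p$. It is \textbf{non-degenerate} if $\bG_m$ acts nontrivially on $\phi(0)$. Filtrations form a stack $\Filt(\fQ)=\Map(\Theta,\fQ)$, with an evaluation map $\ev_1$ to $\fQ$. We identify $H^2(\Theta,\bQ)$ and $H^4(\Theta,\bQ)$ with $\bQ$ using the first Chern class of the weight one character.

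Let $\nu$ be a scale-invariant function on non-degenerate filtrations. A point is \textbf{$\nu$-unstable} if it has a filtration with $\nu<0$, and \textbf{$\nu$-semistable} otherwise. To show that $\nu$ \textbf{defines a $\Theta$-stratification}, it suffices to give a finite chain of open substacks $\fQ_{\le0}\subset\fQ_{\le1}\subset\cdots$ exhausting $\fQ$, and open and closed substacks $\cS_k\subset\Filt(\fQ_{\le k})$, such that:
\begin{enumerate}
\item[(S1)] $\ev_1:\cS_k\to\fQ_{\le k}$ is a closed immersion with complement $\fQ_{\le k-1}$, where $\fQ_{\le-1}=\emptyset$.
\item[(S2)] $\fQ_{\le0}$ is the semistable locus. For $k>0$, each $\phi\in\cS_k$ minimizes $\nu$ among the filtrations of $\phi(1)$, uniquely up to scaling, and the minimum is a strictly decreasing function of $k$.
\end{enumerate}

\subsection{Filtrations in the Local Model}

If $Y$ is a separated Deligne--Mumford stack of finite type, then $\Filt(Y)=Y$. Indeed, any map from $\Theta\times B$ to an algebraic space factors uniquely through $B$ \cite[Theorem 6.6]{Alp13}. So we may work \'etale locally on the coarse space, where $Y$ is the quotient of an affine scheme by a finite group, and torsors on $\Theta\times B$ under a finite group come from $B$.

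Since $\Filt$ commutes with fibre products, Theorem \ref{T:local} gives
\begin{equation}\label{E:filt}
\Filt(\fQ)\times_{\fQ^-}S=\Filt([W/T])=\coprod_{\rho\in\bZ^r}[W^\rho/T].
\end{equation}
The second equality is the usual description of filtrations of a quotient stack \cite[Theorem 1.4.8]{HL14}. Here $\rho$ is a cocharacter of $T$, and $W^\rho\subset W$ is the closed subscheme on which $\lim_{\theta\to0}\rho(\theta)w$ exists. A point $w\in W^\rho$ gives the filtration $\theta\mapsto\rho(\theta)w$, and $\ev_1$ is induced by the inclusion. For our action,
\begin{equation}\label{E:attractor}
W^\rho=\{\,t_i=0\text{ whenever }\rho_i<0,\quad F^i=o\text{ whenever }\rho_i>0\,\}.
\end{equation}
We call $\rho$ the \textbf{type} of the filtration.

\subsection{Line Bundles and Numerical Invariants}

\begin{defn}[{\cite[Section 6]{Ste26}}]\label{D:classes}
Let $\pi$ be the universal curve over $\fQ$ and $\tL$ its universal line bundle. Fix positive integers $\alpha,\beta$ with $\beta\notin\{\alpha m,\alpha m+1\}$, and put $\cM_{\alpha,\beta}=\det R\pi_*(\tL^\alpha\otimes\omega_\pi^\beta)^\vee$. Define
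\[
\ell_1=2c_1(\cM_{\alpha,\beta}),\qquad \ell_2=-\ell_1,\qquad b=2\ch_2 R\pi_*(\tL\otimes\omega_\pi^{m-1}),
\]
and $\nu_i(\phi)=\phi^*\ell_i/\sqrt{\phi^*b}$.
\end{defn}

Put $\kappa=(\alpha m-\beta)(\alpha m-\beta+1)$. The condition on $\beta$ says that $\kappa>0$.

\begin{lem}\label{L:weights}
For a filtration $\phi$ of type $\rho$, we have $\phi^*\ell_1=\kappa\sum_i\rho_i$ and $\phi^*b=\sum_i\rho_i^2$. The class $b$ is a norm on graded points: it is positive definite on the cocharacters of any torus mapping with finite kernel to an automorphism group of $\fQ$.
\end{lem}
\begin{proof}
The curve $\phi(0)$ has a tail $E_i$ for each $i$ with $\rho_i\ne0$. The coordinate $z=v/u$ on $E_i$ vanishes at the node, and by Step 1 above it spans a character $\chi_i$ of weight $-\rho_i$. The group $\bG_m$ acts trivially on the union $C'$ of the other components, and on the restrictions of $\tL$ and $\omega_\pi$ to $C'$.

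Let $M$ be any product of powers of $\tL$ and $\omega_\pi$, and let $q$ be its degree on an $m$-tail. Consider the sequence
\[
0\to\bigoplus_iM|_{E_i}(-\text{node})\to M\to M|_{C'}\to0 .
\]
The cohomology of the last term has weight zero. For $q\geq0$, the $i$th summand has the basis of sections $z,\dots,z^q$ and no $H^1$. For any $q\in\bZ$, the \v{C}ech complex of the two standard charts gives its equivariant Euler characteristic as $(\chi_i-\chi_i^{q+1})/(1-\chi_i)$, whose determinant is $\chi_i^{q(q+1)/2}$. Taking $q=\alpha m-\beta$ gives the first formula, and taking $q=1$ gives the second.

A torus of automorphisms of a point of $\fQ$ maps trivially to the finite automorphism group of its contraction. So it acts through a stabilizer in $[W/T]$, which is a subgroup of $T$. The last claim follows because $\sum\rho_i^2$ is positive definite.
\end{proof}

\subsection{Strata and Semistable Loci}

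\begin{thm}\label{T:strata}
The invariant $\nu_1$ defines a $\Theta$-stratification of $\fQ$ by the number of $m$-tails, with semistable locus $\fQ^-$. The invariant $\nu_2$ defines a $\Theta$-stratification by the number of basepoints of length $m$, with semistable locus $\fQ^+$.
\end{thm}
\begin{proof}
We begin with $\nu_1$. Let $\fQ_{\le k}$ be the locus with at most $k$ tails of degree $m$, so that $\fQ_{\le0}=\fQ^-$ and $\fQ_{\le d}=\fQ$. By Remark \ref{R:dictionary}, its preimage in $W$ is the open set $W_{\le k}$ where at most $k$ of the $t_i$ vanish. For $I\subset\{1,\dots,r\}$, let $\mathbf 1_I\in\bZ^r$ be its indicator vector.

Let $\cS_k\subset\Filt(\fQ_{\le k})$ be the open and closed substack on which $\phi^*\ell_1=-\kappa k$ and $\phi^*b=k$. By Lemma \ref{L:weights}, these equations imply $\sum\rho_i(\rho_i+1)=0$. So they hold exactly when $\rho=-\mathbf 1_I$ with $|I|=k$. A filtration of this type leaves every $t_i$ constant, so it lies in $\fQ_{\le k}$ as soon as $\phi(1)$ does. By \eqref{E:filt} and \eqref{E:attractor}, the pullback of $\ev_1:\cS_k\to\fQ_{\le k}$ to $W_{\le k}$ is
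\[
\coprod_{|I|=k}\{t_i=0\text{ for }i\in I\}\cap W_{\le k}\longrightarrow W_{\le k}.
\]
These closed subschemes are pairwise disjoint, and their union has complement $W_{\le k-1}$. This proves (S1).

Now take a geometric point $w$ of $W$, and put $I=\{i:t_i=0\}$ and $k=|I|$. The filtrations of $w$ correspond to the types $\rho$ with $w\in W^\rho$. Each of these has $\rho_i\geq0$ for $i\notin I$. For $\rho\neq0$, the Cauchy--Schwarz inequality gives
\[
\nu_1=\kappa\,\frac{\sum_i\rho_i}{\|\rho\|}\ \geq\ \kappa\,\frac{\sum_{i\in I}\rho_i}{\|\rho\|}\ \geq\ -\kappa\sqrt k .
\]
If $k=0$, then $w$ is semistable. If $k>0$, equality holds exactly when $\rho$ is a positive multiple of $-\mathbf 1_I$, and $w$ has a filtration of this type by \eqref{E:attractor}. This proves (S2).

For $\nu_2$, replace $\ell_1$ by $\ell_2$, replace $\rho$ by $-\rho$, and replace the conditions $t_i=0$ by $F^i=o$. A filtration of type $\mathbf 1_I$ leaves every $F^i$ constant. So, by \eqref{E:attractor} and Remark \ref{R:dictionary}, the same argument applies.
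\end{proof}

\end{document}
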